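\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand\thetheorema{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{exem*}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ppsi}{{}^{\mathfrak p}\psi}

\begin{document}

\title{Monodromy cones of Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

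\begin{abstract}
We extend the theory of Cattani, Kaplan and Schmid from variations of Hodge structure to nearby cycles of algebraic Hodge modules over a base of any dimension. For a morphism without slope, every element of the open real monodromy cone defines the weight filtration and polarizes its graded pieces. The mixed Lefschetz theorem, the mixed Hodge--Riemann relations, descent and purity all hold in the category of Hodge modules. An arbitrary morphism has these properties after a modification of its base. We also prove that the monodromy filtration is constant on the cone for every semisimple perverse sheaf without slope.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

The degeneration of a polarized Hodge module along one function is governed by M.~Saito's theory. The degeneration of a polarized variation of Hodge structure in several variables is governed by the theory of E.~Cattani, A.~Kaplan and W.~Schmid. This article proves their common generalization.

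\section*{Morphisms without slope}

Let $X$ be a complex algebraic variety and $f=(f_1,\dots,f_p):X\to\A^p$ a morphism. Put $U=\{f_1\cdots f_p\neq0\}$ and $X_0=f^{-1}(0)$. To a mixed Hodge module $\M$ on $U$ one attaches the mixed Hodge module
\[
\Psi_f\M=\ppsi_{f_1}\cdots\ppsi_{f_p}\M
\]
on $X_0$. It carries commuting nilpotent operators $N_1,\dots,N_p$. We write $N_a=\sum a_iN_i$ for $a\in\R^p$.

Suppose that $X=\A^p$, that $f$ is the identity, and that $\M$ is a polarized variation of Hodge structure near the origin of $U$. Then the monodromy filtration $W(N_a)$ is the same for all $a\in\R_{>0}^p$, and all these $N_a$ polarize the limit \cite{CK,CKS1}. Without some hypothesis, this fails.

\begin{exem*}
Take $X=\A^2$ with coordinates $(f_1,f_2)$, and the intermediate extension of the Legendre variation with parameter $f_2/f_1$. Then $N_a=(a_2-a_1)N$ with $N\neq0$, so $W(N_a)$ jumps on the diagonal.
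\end{exem*}

The condition that excludes such walls is to be \emph{without slope} (Definition~\ref{slope}). It comes from the work of Henry--Merle--Sabbah \cite{HMS} and Brian\c con--Maisonobe--Merle \cite{BMM}. Sabbah \cite{Sab} showed that its main part can always be achieved by blowing up the base. Under this condition Maisonobe \cite{Mai} proved that the underlying perverse sheaf of $\Psi_f\M$ does not depend on the order of the functions; see also Nadler \cite{Nad}. Kochersperger \cite{Ko} proved the same for mixed Hodge modules.

Kochersperger also singled out the first consequence one expects from a several-variable Hodge theory, namely
\[
W(N_1,W(N_2,\dots,W(N_p)))=W(N_1+\dots+N_p).\tag{MF}
\]
He proved that (MF) passes to projective direct images of strictly multispecialisable modules, and he deduced it for certain modules supported on quasi-ordinary hypersurfaces.

\section*{Aim of the article}

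We prove (MF) for all pure algebraic Hodge modules without slope, and with it the linear-algebraic theorems of Cattani, Kaplan and Schmid at the level of Hodge modules.

For $\emptyset\ne I\subset\{1,\dots,p\}$, let $C_I$ be the set of $a\in\R_{\ge0}^p$ with support $I$. Put $C=\R^p_{>0}$ and $N_I=\prod_{i\in I}N_i$.

\begin{theorema}\label{A}
Let $\M$ be a polarized pure Hodge module of weight $w$ on $U$, with $(f,\M)$ without slope. Put $c=w-p$, $\Psi=\Psi_f\M$ and $\Psi_k=\gr^W_{c+k}\Psi$. Let $Q$ be the pairing induced by the polarization.
\begin{enumerate}
\item \textup{(Cone theorem)} The filtration $W^I=W(N_a)$ does not depend on $a\in C_I$. One has $W^{I\cup J}=W(N_b,W^I)$ for $b\in C_J$, and $W_k^{\{1,\dots,p\}}=W_{c+k}\Psi$. In particular \textup{(MF)} holds.
\item \textup{(Mixed Lefschetz and Hodge--Riemann)} For $a^0,\dots,a^k\in C$, the morphism
\[
N_{a^1}\cdots N_{a^k}:\Psi_k\longrightarrow\Psi_{-k}(-k)
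\]
is an isomorphism. The pairing $Q(\cdot,N_{a^1}\cdots N_{a^k}\,\cdot)$ polarizes the kernel of $N_{a^0}N_{a^1}\cdots N_{a^k}$ on $\Psi_k$.
\item \textup{(Descent)} For $a\in C$, the weight filtration of the image $N_J\Psi\subset\Psi(-|J|)$ is the monodromy filtration of $N_a$ centred at $c+|J|$.
\item \textup{(Purity)} The $k$-th cohomology of the complex
\[
\Psi\longrightarrow\bigoplus_iN_i\Psi\longrightarrow\bigoplus_{i<j}N_iN_j\Psi\longrightarrow\cdots
\]
has weights $\le c+k$.
\item \textup{(Compatibility)} For $I_1\subset\dots\subset I_r$, the Hodge filtration and the filtrations $W^{I_1},\dots,W^{I_r}$ are compatible in the sense of \cite[1.1.13]{Sa1}.
\end{enumerate}
\end{theorema}

For mixed modules we obtain the several-variable form of Saito's admissibility axiom.

\begin{theorema}\label{B}
Let $\M$ be a mixed Hodge module on $U$, with $(f,\M)$ without slope, and put $L_k=\Psi_f(W_k\M)$. For $a\in C_I$, the relative monodromy filtration $W^I=W(N_a,L)$ exists and does not depend on $a$. One has $W^{I\cup J}=W(N_b,W^I)$ for $b\in C_J$, and $W_k^{\{1,\dots,p\}}=W_{k-p}\Psi_f\M$.
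\end{theorema}

The hypothesis on slopes costs only a modification of the base. The source is merely pulled back.

\begin{theorema}\label{C}
Let $h:X\to S$ be any morphism of complex varieties, with $S$ irreducible of dimension $p$, and let $\M$ be a mixed Hodge module on $X$. There are a proper birational morphism $S'\to S$ with $S'$ smooth, and a normal crossing divisor $D\subset S'$ with $S'\setminus D$ open in $S$, with the following property.

Let $s\in S'$, and let $t_1,\dots,t_p$ be algebraic local coordinates at $s$ such that $D\subset\{t_1\cdots t_p=0\}$. Then Theorem~\ref{B} holds for the functions $t_i$ on $X\times_SS'$ and the restriction of $\M$. If $\M$ is pure and polarized, so does Theorem~\ref{A}.
\end{theorema}

The central step is topological. Combined with Mochizuki's work, it gives a several-variable form of Kashiwara's conjecture on nearby cycles.

\begin{theorema}\label{D}
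Let $K$ be a semisimple perverse sheaf on $U$, with $(f,K)$ without slope. The filtration $W(N_a)$ of $\Psi_fK$ does not depend on $a\in C$, and its graded pieces are semisimple.
\end{theorema}

\subsection*{Method}
The theorems of \cite{CK,CKS1} rest on the Hodge metric of a variation over a punctured polydisc. The object $\Psi_f\M$ is not the limit of such a variation, and ordinary direct images can kill its constituents. Restriction to curves in the base is not enough either, because it sees only rational $a$ (Remark~\ref{rational}).

We twist by a local system ramified along general hyperplanes. Cohomology then becomes an \emph{exact and faithful} functor, and it sends $\Psi_f\M$ to the limit of a genuine variation. That variation has an artificial discriminant, which cuts $C$ into chambers. We cross the resulting walls by using the semisimplicity of graded nearby cycles along torus orbits.

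\subsection*{Earlier work}
Besides the cases $p=1$ \cite{Sa1,Sa2} and $X=\A^p$ \cite{CK,CKS1,CKS2,KK,Ka}, the closest results concern normal crossing situations \cite[\S3]{Sa2}, \cite{Fu}, and the results of \cite{Ko} recalled above. Davis and Yang \cite{DY} recently developed the multivariate $V$-filtration and proved flatness and base change for its Hodge filtration. We do not use their results.

The concentration of twisted cohomology in one degree is a classical use of Artin vanishing. It is close to Beilinson's basic lemma \cite{Be} and to generic vanishing on tori \cite{GL}. Propagating Hodge--Riemann relations by continuity is also standard, see \cite{dCM}.

Our proof uses a projective compactification, so it does not cover non-algebraic analytic Hodge modules. We do not address the conjecture of \cite{Ko} on the Kashiwara--Malgrange filtrations.

\section*{Notation}

\subsubsection*{Sheaves}
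Perverse sheaves are algebraically constructible, with complex coefficients in Part~\ref{part1}. The functor $\ppsi_t=\psi_t[-1]$ is exact. Hodge modules are algebraic and graded polarizable. We extend their coefficients to $\R$ when $a$ is real. The signs in polarizations are those of \cite[5.2]{Sa1}.

\subsubsection*{Tori}
We put $\T=\mathbb G_m^p$ and identify $\Z^p$ with both its cocharacter lattice and its fundamental group. For $b\in\Z^p$, the operator $N_b$ is the logarithm of the unipotent part of the monodromy along $b$. For Hodge modules it is divided by $2\pi i$. ``General'' means in a dense Zariski open set.

\subsubsection*{Filtrations}
$W(N)$ is the monodromy filtration centred at $0$, and $W(N,L)$ is the monodromy filtration relative to $L$. The facts we quote about them are collected in the appendix.

\part{Constancy of the monodromy filtration}\label{part1}

\section{Local Milnor fibrations}

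Locally, embed $X$ as a closed subvariety of a smooth variety $P$ to which $f$ extends. Let $K$ be a perverse sheaf on $U$. Let $\Lambda$ be its characteristic variety in the cotangent bundle of $P\setminus\{f_1\cdots f_p=0\}$. Let $\Lambda_f$ be the closure in $T^*P$ of the set of covectors $\xi+\sum\tau_i\,df_i$, with $\xi\in\Lambda$ and $\tau\in\C^p$. Let $\Lambda_0$ be the part of $\Lambda_f$ lying over $f^{-1}(0)$.

\begin{defi}\label{slope}
The pair $(f,K)$ is \emph{without slope} if, near every point of $X_0$,
\begin{enumerate}
\item[(a)] $\sum\tau_i\,df_i\in\Lambda$ implies $\tau=0$;
\item[(b)] $\dim\Lambda_0\le\dim P$.
\end{enumerate}
A mixed Hodge module is without slope if its underlying perverse sheaf is.
\end{defi}

These are the conditions of \cite{BMM}, imposed only on $K|_U$ and only over the origin. By \cite{Mai}, they follow from the $\mathscr D$-module condition used in \cite{Ko}. They are inherited by subquotients of $K$.

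The next two results are essentially known \cite{HMS,Mai,Nad}. We prove them in the form we need.

\begin{lemm}\label{milnor}
Let $(f,K)$ be without slope and let $x\in X_0$. For every sufficiently small closed ball $B$ centred at $x$, there is $\eta>0$ such that $R(f|_B)_*K$ has locally constant cohomology on $(\Delta^*_\eta)^p$.
\end{lemm}

\begin{proof}
We first show that $\Lambda_0$ is isotropic near $x$. By (a), each component of $\Lambda_f$ there is a relative conormal variety of dimension $\dim P+p$. Its general fibres over $\A^p$ are conic Lagrangian.

Let $\ell\subset\A^p$ be a general line through $0$. A component $E$ of $\Lambda_0$ lies in a component $\Gamma$ of $\Lambda_f\cap f^{-1}(\ell)$ of dimension at least $\dim P+1$. By (b), $\Gamma$ dominates $\ell$. If $\alpha$ is the Liouville form and $t$ is a coordinate on $\ell$, then $\alpha\wedge dt/t=0$ on $\Gamma$. Resolve $\Gamma$ and take the residue along a component of $\{t=0\}$ dominating $E$. This gives $\alpha|_E=0$.

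Let $\rho$ be the squared distance to $x$. By the microlocal Bertini--Sard theorem \cite[8.3.12]{KS}, $d\rho\notin\Lambda_0$ along $\partial B$ when $B$ is small. Since $\partial B$ is compact, $d\rho\notin\Lambda_f$ at the points of $\partial B$ where $|f|<\eta$, for some $\eta>0$.

Suppose that $\tau$ is in the microsupport of $R(f|_B)_*K$ over $(\Delta^*_\eta)^p$. By \cite[5.4.4, 5.4.8]{KS},
\[
\textstyle\sum\tau_i\,df_i=\xi+\lambda\,d\rho
\]
at some point of $B$. Here $\xi\in\Lambda$ and $\lambda\in\R$, with $\lambda=0$ at interior points. If $\lambda\ne0$, then $d\rho\in\Lambda_f$, which is excluded. So $\lambda=0$, and (a) gives $\tau=0$. We conclude by \cite[5.4.5]{KS}.
\end{proof}

Through the graph of $f$ we regard $K$ as a perverse sheaf on $Y\times\T$, with $Y=X$. For any variety $Y$ and any $K$ on $Y\times\T$, we define the following objects.

Call an ordered basis $v=(v_1,\dots,v_p)$ of $\Z^p$ \emph{positive} if all $v_j$ lie in $\N^p$. Such a basis gives coordinates $(t_1,\dots,t_p)\mapsto\prod v_j(t_j)$ on $\T$. It also gives an exact functor
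\[
\Psi_v=\ppsi_{t_1}\cdots\ppsi_{t_p}:\mathrm{Perv}(Y\times\T)\longrightarrow\mathrm{Perv}(Y),
\]
with an action of $\Z^p$. The standard basis gives $\Psi_f$.

Let $e:Y\times\C^p\to Y\times\T$ be the universal covering of the second factor. Let $\tilde\jmath:Y\times\C^p\to Y\times\A^p$ be the induced map, and $i:Y\times\{0\}\to Y\times\A^p$ the inclusion. Put
\[
\Psi^{\mathrm m}K=i^{-1}R\tilde\jmath_*e^{-1}K[-p].
\]

\begin{prop}\label{comparison}
Let $(f,K)$ be without slope.
\begin{enumerate}
\item For every positive basis $v$, there is a functorial $\Z^p$-equivariant isomorphism $\Psi^{\mathrm m}K\simeq\Psi_vK$.
\item Let $b\in\Z^p_{>0}$ be primitive. Complete it to a basis of $\Z^p$, so that $\T=\mathbb G_m\times\T'$, with coordinate $t$ on the first factor. The pull-back of $\ppsi_tK$ to the covering $Y\times\C^{p-1}$ of $Y\times\T'$ is isomorphic, $\Z^p$-equivariantly, to $\pr_1^{-1}\Psi^{\mathrm m}K[p-1]$.
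\end{enumerate}
\end{prop}

\begin{proof}
The monomial map $\A^p\to\A^p$ defined by $v$ sends $0$ to $0$. The monomial map $\A^1\times\T'\to\A^p$ in (2) sends $\{t=0\}$ to $0$. Adjunction and base change therefore give equivariant morphisms from $\Psi^{\mathrm m}K$ to $\Psi_vK$, and from $\pr_1^{-1}\Psi^{\mathrm m}K[p-1]$ to the pull-back of $\ppsi_tK$.

These morphisms are defined for any complex of sheaves, and they commute with proper direct images in $Y$. They are isomorphisms when $Y$ is a point and the complex is locally constant on $(\Delta^*_\eta)^p$.

Let $B$ be a small ball centred at $x$ and let $K_B$ be the restriction of $K$ to $B\times\T$. By Lemma~\ref{milnor}, both morphisms for $K_B$ become isomorphisms after direct image along $B\to\mathrm{pt}$. The nearby cycles of $K_B$ and of $K$ agree over the interior of $B$. So the inductive limit of these direct images, as $B$ shrinks, computes the stalks at $x$ for $K$. Hence both morphisms are isomorphisms.
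\end{proof}

\section{An exact faithful functor}

Let $\mathcal P$ denote one of the following two classes:
\begin{itemize}
\item the perverse sheaves underlying polarizable pure Hodge modules;
\item the semisimple perverse sheaves.
\end{itemize}
We use only the following facts about $\mathcal P$.

\begin{enumerate}
\item[(P1)] The class $\mathcal P$ is stable under open restriction, intermediate extension, tensor product with a rank one local system of order two, and perverse direct images by projective morphisms.
\item[(P2)] If $K\in\mathcal P$, the graded pieces of $W(N)$ on $\ppsi_tK$ are semisimple.
\item[(P3)] Suppose $\mathcal V\in\mathcal P$ is a shifted local system on a punctured polydisc $(\Delta^*)^p\subset\T$. On its fibre, $W(N_a)$ is a filtration $W^I$ independent of $a\in C_I$. Moreover $W^{\{1,\dots,p\}}=W(N_a,W^I)$ for $a\in C$.
\end{enumerate}
For the first class, (P1) and (P2) are in \cite{Sa1,Sa2}, and (P3) is \cite[Theorem 3.3]{CK}. For the second class they are due to Mochizuki \cite{Mo}: (P1) and (P2) belong to the regular case of Kashiwara's conjecture, and (P3) is the constancy and compatibility of the weight filtrations of a tame harmonic bundle. Only Theorem~\ref{D} uses the second class.

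Fix an even integer $r\ge n+2$ and $r$ hyperplanes in general position in $\PP^n$. On their complement, take the rank one local system with monodromy $-1$ around each of them. Let $\LL$ be its extension by zero. For $g\in GL_{n+1}$, put $\LL_g=g^{-1}\LL$, and let $H_1,\dots,H_r$ be the translated hyperplanes.

We say that $g$ is \emph{transverse} to an algebraic Whitney stratification if every intersection of the $H_i$ is transverse to every stratum. By Kleiman's theorem this holds for general $g$.

\begin{lemm}\label{faithful}
Let $g$ be transverse to a stratification $\mathcal S$ of $\PP^n$. The functor
\[
T_g(G)=H^0(\PP^n,G\otimes\LL_g)
\]
is exact and faithful on $\mathcal S$-constructible perverse sheaves.
\end{lemm}

\begin{proof}
Let $j:V_m\hookrightarrow\PP^n$ be the complement of $H_1,\dots,H_m$, where $m\ge2$. Let $L$ be a rank one local system on $V_m$ with nontrivial monodromy around each hyperplane. Then $j_!L=Rj_*L$. By transversality and \cite[5.4.14]{KS},
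\begin{equation}\label{clean}
j_!(G\otimes L)\simeq Rj_*(G\otimes L).
\end{equation}
The variety $V_m$ is affine. By Artin vanishing, the cohomology of \eqref{clean} is concentrated in degree $0$.

For $m=r$, this shows that $T_g$ is exact and that $\dim T_g(G)=\chi_c(V_r,G)$. For every $m\ge2$, it shows that $\chi_c(V_m,G)\ge0$.

It remains to prove that $\chi_c(V_m,G)>0$ when $G\neq0$ has support of dimension $d$ and $m\ge d+2$. If $d=0$, the support avoids the hyperplanes and the claim is clear. If $d>0$, then
\[
\chi_c(V_m,G)=\chi_c(V_{m-1},G)+\chi_c\bigl(V_{m-1}\cap H_m,\;G|_{H_m}[-1]\bigr).
\]
The first term is nonnegative. By transversality, $G|_{H_m}[-1]$ is a nonzero perverse sheaf with support of dimension $d-1$, transverse to the remaining hyperplanes. So the second term is positive by induction.

Thus $T_g$ kills no nonzero object. Being exact, it is faithful.
\end{proof}

\begin{lemm}\label{twist}
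Let $K\in\mathcal P$ be a perverse sheaf on $\PP^n\times\T$ and let $v$ be a positive basis. For general $g$, the sheaf $K\otimes\LL_g$ belongs to $\mathcal P$, and there is a $\Z^p$-equivariant isomorphism
\[
\Psi_vK\otimes\LL_g\simeq\Psi_v(K\otimes\LL_g).
\]
\end{lemm}

\begin{proof}
For general $g$, the intersections of the $H_i\times\T$ are transverse to a Whitney stratification adapted to $K$. The argument for \eqref{clean} shows that $K\otimes\LL_g$ is the intermediate extension of its restriction to $V_r\times\T$. It belongs to $\mathcal P$ by (P1).

For the second assertion it suffices to treat one function $t$ on a variety $S$ and any constructible complex $K$ on $\PP^n\times S$, and then to iterate. Consider the smooth morphism
\[
GL_{n+1}\times\PP^n\times S\longrightarrow\PP^n\times\PP^n\times S,\qquad(g,x,s)\longmapsto(gx,x,s).
\]
Let $\mathcal K$ be the pull-back of $\LL\boxtimes K$. Nearby cycles commute with smooth pull-back and with external product by $\LL$. So $\psi_t\mathcal K$ is the pull-back of $\LL\boxtimes\psi_tK$.

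By generic base change, $\psi_t$ commutes with restriction to the fibre over a general $g$. On that fibre $\mathcal K$ is $K\otimes\LL_g$, and $\psi_t\mathcal K$ is $\psi_tK\otimes\LL_g$. All these isomorphisms are functorial and commute with monodromy.
\end{proof}

\section{Chambers}

No hypothesis on slopes is made in this section. We write $\tau^\circ$ for the relative interior of a cone $\tau$.

\begin{prop}\label{chambers}
Let $Y$ be affine and let $K\in\mathcal P$ be a perverse sheaf on $Y\times\T$. There is a finite regular fan $\Sigma$ with support $\R^p_{\ge0}$ with the following property. Let $\sigma\in\Sigma$ be a maximal cone, generated by the basis $v$, and let $\tau$ be a nonzero face of $\sigma$. On $\Psi_vK$:
\begin{enumerate}
\item the filtration $W^\tau=W(N_a)$ does not depend on $a\in\tau^\circ$;
\item $W^\sigma=W(N_a,W^\tau)$ for $a\in\sigma^\circ$.
\end{enumerate}
\end{prop}

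\begin{proof}
Embed $Y$ as a locally closed subvariety of $\PP^n$ and replace $K$ by its intermediate extension. Nearby cycles commute with open restriction, so we may assume $Y=\PP^n$.

There are countably many positive bases, and $\C$ is uncountable. So we can choose one $g$ that satisfies Lemma~\ref{twist} for every $v$ and is transverse to a stratification adapted to each $\Psi_vK$. Put
\[
\mathcal V={}^{\mathfrak p}\mathcal H^0R\pr_{2*}(K\otimes\LL_g).
\]
This is a perverse sheaf on $\T$, and it belongs to $\mathcal P$ by (P1). By proper base change, the exactness of $\Psi_v$ and Lemma~\ref{twist},
\begin{equation}\label{realisation}
T_g(\Psi_vK)\simeq\Psi_v\mathcal V,
\end{equation}
compatibly with all the operators $N_a$.

Choose a nonzero Laurent polynomial $\delta=\sum\delta_my^m$ such that $\mathcal V$ is a shifted local system outside $\{\delta=0\}$. Choose $\Sigma$ so that the function
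\[
a\longmapsto\min\{\langle a,m\rangle:\delta_m\ne0\}
\]
is linear on each cone. In the coordinates $t$ attached to a maximal cone, $\delta$ is a monomial times a polynomial with nonzero constant term.

In these coordinates $\mathcal V$ is therefore a shifted local system on a small punctured polydisc. The right side of \eqref{realisation} is its fibre, with its monodromy. By (P3), assertions (1) and (2) hold on $T_g(\Psi_vK)$. By Lemmas~\ref{faithful} and~\ref{reflect}, they hold on $\Psi_vK$.
\end{proof}

\section{Crossing the walls}

Now let $K\in\mathcal P$ with $(f,K)$ without slope. By Proposition~\ref{comparison}, we identify all the $\Psi_vK$ with $\Psi_fK$.

\begin{lemm}\label{ray}
Let $b\in\Z^p_{>0}$ be primitive. Each $\gr^{W(N_b)}_k\Psi_fK$ is semisimple, and every $N_a$ with $a\in\R^p$ acts on it by zero.
\end{lemm}

\begin{proof}
Use the decomposition $\T=\mathbb G_m\times\T'$ of Proposition~\ref{comparison}(2). A perverse sheaf $G$ on $Y$ with an action of $\pi_1(\T')$ defines a perverse sheaf $\widetilde G$ on $Y\times\T'$, by descent of $\pr_1^{-1}G[p-1]$. Since $\C^{p-1}$ is contractible, the functor $G\mapsto\widetilde G$ is exact and fully faithful.

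Take $G=\gr_k^{W(N_b)}\Psi_fK$. By Proposition~\ref{comparison}(2), $\widetilde G=\gr^{W(N)}_k\ppsi_tK$. This is semisimple by (P2). Hence every $\pi_1(\T')$-stable subobject of $G$ has a stable complement.

The socle of $G$ is stable. Its complement has zero socle, so it is zero, and $G$ is semisimple.

For $a\in\pi_1(\T')$, the kernel of $N_a$ on $G$ is stable. On a stable complement, $N_a$ is both injective and nilpotent, so the complement is zero. Thus $N_a=0$ on $G$. Finally, $N_b=0$ on $G$ by the definition of $W(N_b)$, and $N_a$ is linear in $a$.
\end{proof}

\begin{theo}\label{cone}
Let $K\in\mathcal P$, with $(f,K)$ without slope. The filtration $W(N_a)$ of $\Psi_fK$ does not depend on $a\in C$, and its graded pieces are semisimple.
\end{theo}

\begin{proof}
Equality of filtrations is a local question, so assume that $Y$ is affine. Take the fan of Proposition~\ref{chambers}. Let $\tau$ be a cone that meets $C$; then $\tau^\circ\subset C$. Let $\sigma$ be a maximal cone containing $\tau$.

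Choose a primitive integral vector $b\in\tau^\circ$, so that $W^\tau=W(N_b)$. Choose $a\in\sigma^\circ$. By Lemma~\ref{ray}, $N_a$ acts by zero on $\gr_k^{W^\tau}$. So the filtration $W^\sigma=W(N_a,W^\tau)$ induces on $\gr_k^{W^\tau}$ the filtration with a single jump, at $k$. This holds for all $k$, which forces $W^\sigma=W^\tau$.

It follows that $W^{\tau'}=W^\tau$ for every cone $\tau'\supset\tau$. The relative interiors of these cones cover a neighbourhood of $\tau^\circ$ in $C$. So $a\mapsto W(N_a)$ is locally constant on the connected set $C$, hence constant. Semisimplicity is given by Lemma~\ref{ray}.
\end{proof}

For the class of semisimple perverse sheaves, this is Theorem~\ref{D}.

\part{Hodge theory of the nearby cycles}

\section{One polarizing direction}

A pure Hodge module is the direct sum of its components with strict support \cite{Sa1}. Let $\mathscr N$ be a mixed Hodge module, and let $Z$ be one of the finitely many strict supports that occur in $\gr^W\mathscr N$. Fix a general point $z\in Z$.

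The $Z$-component of $\gr_k^W\mathscr N$ is generically a variation of Hodge structure of weight $k-\dim Z$. Let $G_Z(\mathscr N)$ be the direct sum over $k$ of its fibres at $z$.

The same definition applies to Tate twists, finite sums and subquotients of $\mathscr N$. Morphisms of mixed Hodge modules are strict for $W$. So on these objects \emph{the functors $G_Z$ are exact and jointly faithful}.

A pairing on a pure Hodge module is a polarization if and only if it gives one on each $G_Z$, after multiplication by a sign depending only on $\dim Z$ \cite[5.2, 5.4]{Sa1}, \cite[3.21]{Sa2}. We include this sign in the notation.

Let $\M$ be polarized of weight $w$. Nearby cycles commute with duality \cite[2.6]{Sa2}. So the polarization gives a perfect pairing $Q$ on $\Psi_f\M$, for which each $N_i$ is skew. The next statement holds for an arbitrary $f$.

\begin{prop}\label{onedirection}
Given finitely many polarized pure Hodge modules on $U$, there is $a\in\Q^p_{>0}$ with the following property. For each of these modules $\M$ and each $Z$, the triple $(G_Z\Psi_f\M,N_a,Q)$ is a polarized Hodge--Lefschetz structure, graded so that $\gr^W_{w-p+k}$ has degree $k$.
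\end{prop}

\begin{proof}
We use induction on $p$; the case $p=0$ is trivial. Put $\mathscr N=\ppsi_{f_p}\M$ and $\Psi'=\ppsi_{f_1}\cdots\ppsi_{f_{p-1}}$.

By the definition of a polarized Hodge module, the weight filtration of $\mathscr N$ is $W(N_p)$ centred at $w-1$. Its primitive parts $P_j$ are polarized by $Q(\cdot,N_p^j\,\cdot)$. Choose $a'\in\Q_{>0}^{p-1}$ by the induction hypothesis, applied to all the $P_j$.

Put $V=G_Z\Psi_f\M$, and let $W'=W(N_p)$ on $V$. By exactness,
\[
\gr_j^{W'}V=G_Z\Psi'\bigl(\gr^W_{w-1+j}\mathscr N\bigr).
\]
The $N_p$-primitive parts of $\gr^{W'}V$ are the spaces $G_Z\Psi'P_j$. So $\gr^{W'}V$ is a polarized bigraded Hodge--Lefschetz structure for $(N_{a'},N_p)$. It is therefore polarized by $N_{a'}+N_p$ for the total grading \cite[4.3]{GN}. The total grading is the one in the statement.

Split $W'$ by graded Hodge substructures, $V=\bigoplus V^j$, and identify $V$ with $\gr^{W'}V$. Let $h_s$ act by $s^j$ on $V^j$. The operator $N_{a'}$ preserves $W'$, the operator $N_p$ lowers it by $2$, and $Q(W'_j,W'_{j'})=0$ for $j+j'<0$. Hence, as $s\to+\infty$,
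\[
h_s(N_{a'}+s^2N_p)h_s^{-1}\longrightarrow\gr N_{a'}+\gr N_p,
\qquad
Q(h_s^{-1}\cdot,h_s^{-1}\cdot)\longrightarrow\gr\,Q .
\]
Being polarized is an open condition on a pair formed by a pairing and a skew operator of the given Hodge type. So $a=(a',s^2)$ works for large rational $s$. Only finitely many $\M$ and $Z$ are involved, so one value of $s$ serves for all.
\end{proof}

\section{The nilpotent orbit}

\begin{theo}\label{orbit}
Let $\M$ be polarized and pure, with $(f,\M)$ without slope. For every $Z$ and every $a\in C$, the triple $(G_Z\Psi_f\M,N_a,Q)$ is a polarized Hodge--Lefschetz structure.
\end{theo}

\begin{proof}
Each $N_a$ lowers the weight filtration by $2$. For the vector $a$ of Proposition~\ref{onedirection}, the morphism $N_a^k:\Psi_k\to\Psi_{-k}(-k)$ is an isomorphism, because it becomes one under every $G_Z$. For this $a$, we therefore have
\[
W(N_a)_k=W_{c+k}\Psi .
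\]
By Theorem~\ref{cone}, the same equality holds for every $a\in C$.

So $N_a^k:V_k\to V_{-k}$ is bijective on $V=G_Z\Psi$ for all $a\in C$ and all $k\geq 0$. The primitive spaces $\ker N_a^{k+1}\cap V_k$ and their Hodge components then have constant dimension and vary continuously with $a$. The Hodge--Riemann Hermitian form on each component is nondegenerate for every $a$, by the Lefschetz decomposition. It is positive definite for one $a$. Since $C$ is connected, it is positive definite for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The equality $W_k^{\{1,\dots,p\}}=W_{c+k}\Psi$ has just been proved. By Theorem~\ref{orbit}, each $G_Z\Psi$ satisfies the hypothesis of Theorem~\ref{CKS}. That theorem gives the analogues of (1)--(4) on $G_Z\Psi$, and a common splitting of $W^{I_1},\dots,W^{I_r}$.

All objects in (1)--(4) are built from $\Psi$ and the $N_a$ by sums, kernels and images. Their formation commutes with the exact functors $G_Z$. The assertions are equalities of subobjects, bijectivity of morphisms, vanishing of graded pieces, and positivity of pairings. Each of these is detected by the family $(G_Z)$; see Lemma~\ref{reflect}. This proves (1)--(4). Property (MF) follows by applying (1) with $I=\{i+1,\dots,p\}$ and $J=\{i\}$, for $i=p-1,\dots,1$.

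Compatibility of $W^{I_1},\dots,W^{I_r}$ means that certain $r$-dimensional diagrams of subquotients of $\Psi$ have short exact rows in every direction. This holds on each $G_Z\Psi$, because the filtrations have a common splitting there. Hence it holds in the category of mixed Hodge modules.

On that category, each step $F_k$ of the Hodge filtration of the underlying $\mathscr D$-module is an exact functor. Applying the exact sequence $0\to F_k\to\mathrm{id}\to\mathrm{id}/F_k\to0$ to such a diagram adds one more exact direction. This proves (5).
\end{proof}

\begin{rema}\label{rational}
Rational directions alone would not suffice. Let $(E,N)$ be the three-dimensional irreducible polarized Hodge--Lefschetz structure. It is also polarized by $-N$. On $E\otimes\Q(\sqrt2)$ with the trace pairing, put $N_1=N$ and $N_2=\sqrt2\,N$.

Every nonzero rational combination of $N_1$ and $N_2$ polarizes this structure. But $\sqrt2N_1+N_2$ vanishes on one of the two real factors, and the mixed Hodge--Riemann relations fail. The passage through a variation on a polydisc in Proposition~\ref{chambers} rules out this behaviour.
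\end{rema}

\section{Mixed Hodge modules}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $\Psi=\Psi_f\M$. Each $\gr^W_k\M$ is without slope, and $\gr^L_k\Psi=\Psi_f\gr^W_k\M$. By Theorem~\ref{orbit}, the graded pieces of $V=G_Z\Psi$ for $L$ are nilpotent orbits. Their weights are $k-p-\dim Z$.

We claim that $W(N_i,L)$ exists on $\Psi$ for each $i$. By Proposition~\ref{comparison}, we may compute the underlying perverse sheaf, with $L$ and $N_i$, by applying $\ppsi_{f_i}$ first. The relative monodromy filtration exists on $\ppsi_{f_i}\M$ by the definition of a mixed Hodge module \cite{Sa2}. The remaining nearby cycle functors are exact, so they preserve it.

By Lemma~\ref{reflect}, $W(N_i,L)$ is a filtration by mixed Hodge submodules of $\Psi$. It therefore induces the relative monodromy filtration on $V$.

Theorem~\ref{Kash} now applies to $V$, after a shift of the indices of $L$. It gives the existence of the $W^I$, their independence of $a$, and the relation $W^{I\cup J}=W(N_b,W^I)$, on every $G_Z\Psi$. By Lemma~\ref{reflect}, these statements hold on $\Psi$.

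Finally, let $a\in C$. The operator $N_a$ lowers the weight filtration of $\Psi$ by $2$. By Theorem~\ref{A}, the weight filtration induces on $\gr^L_k\Psi$ the monodromy filtration of $N_a$ centred at $k-p$. So $W_{\bullet-p}\Psi=W(N_a,L)$.
\end{proof}

\section{Arbitrary morphisms}

The reduction below is Sabbah's flattening argument \cite{Sab}.

\begin{proof}[Proof of Theorem~\ref{C}]
Cover $X$ by finitely many affine open sets. Embed each of them as a closed subvariety of some $\A^n\times S$, using the graph of $h$. Choose a Whitney stratification adapted to $\M$ on each of them.

Over a smooth dense open set $S^\circ\subset S$, all strata are submersive. The characteristic variety of $\M$ then contains no nonzero covector coming from $S^\circ$. Its image
\[
\Lambda_{\mathrm{rel}}\subset T^*\A^n\times S^\circ
\]
is closed, with fibres of dimension at most $n$. After shrinking $S^\circ$, we may assume that it is flat over $S^\circ$.

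By the flattening theorem \cite{RG}, there is a modification $S'\to S$, an isomorphism over $S^\circ$, such that the closure of each $\Lambda_{\mathrm{rel}}$ in $T^*\A^n\times S'$ is flat over $S'$. This property survives further modifications. By resolution of singularities, we may assume that $S'$ is smooth and that $D=S'\setminus S^\circ$ has normal crossings. The fibres of the flat closures have dimension at most $n$.

Let $s$ and $t_1,\dots,t_p$ be as in the statement. Take an affine neighbourhood $S''$ of $s$ on which $t$ is \'etale, $t^{-1}(0)=\{s\}$, and $D\subset\{t_1\cdots t_p=0\}$. Use $P=\A^n\times S''$ as the ambient space in Definition~\ref{slope}.

Condition (a) holds because $\{t_1\cdots t_p\ne0\}$ lies in $S^\circ$. The forms $dt_i$ trivialize $T^*S''$, so $\Lambda_t$ is contained in $\overline{\Lambda_{\mathrm{rel}}}\times\C^p$. Its fibre over $s$ has dimension at most $n+p=\dim P$, which is (b).

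So the pair is without slope, and Theorems~\ref{A} and~\ref{B} apply.
\end{proof}

\appendix
\part{Appendix}

\section{Relative monodromy filtrations}

Let $N$ be a nilpotent endomorphism of an object $A$ of an abelian category, preserving a finite filtration $L$. The relative monodromy filtration $M=W(N,L)$, if it exists, is characterized by two conditions: $NM_k\subset M_{k-2}$, and
\[
N^i:\gr^M_{k+i}\gr^L_kA\xrightarrow{\ \sim\ }\gr^M_{k-i}\gr^L_kA\qquad(i\ge0).
\]
Tate twists are omitted in this appendix.

\begin{lemm}\label{reflect}
Exact functors preserve relative monodromy filtrations. A jointly faithful family of exact functors detects isomorphisms, inclusions between subobjects, and the existence of $W(N,L)$.

If $N$ is a morphism of mixed Hodge modules and $L$ is a filtration by mixed Hodge submodules, then so is $W(N,L)$ whenever it exists on the underlying perverse sheaf.
\end{lemm}

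\begin{proof}
A jointly faithful family of exact functors detects the vanishing of kernels, cokernels and images. Hence it detects isomorphisms and inclusions.

When $M$ exists, it is given by Deligne's formulas \cite[1.1]{Sa2}:
\begin{align*}
M_{k-i}L_k&=M_{k-i}L_{k-1}+N^iM_{k+i}L_k&&(i>0),\\
M_{k+i}L_k&=L_k\cap(N^{i+1})^{-1}(M_{k-i-2}L_k)&&(i\ge0).
\end{align*}
By induction on $k$ and descending induction on $i$, these formulas define subobjects whether or not $M$ exists. Their formation commutes with exact functors, including the forgetful functor from mixed Hodge modules. The filtration $M$ exists exactly when these subobjects form a filtration satisfying the two defining conditions. That is a list of inclusions and isomorphisms, and all assertions follow.
\end{proof}

\section{Polarized Hodge--Lefschetz structures}

A \emph{polarized Hodge--Lefschetz structure} of weight $c$ is a triple $(V=\bigoplus V_k,N,Q)$ with the following properties.
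\begin{itemize}
\item $V_k$ is a Hodge structure of weight $c+k$.
\item $Q$ is a $(-1)^c$-symmetric perfect pairing of Hodge structures between $V_k$ and $V_{-k}$.
\item $N:V_k\to V_{k-2}$ has type $(-1,-1)$ and is skew for $Q$.
\item For $k\ge0$, the map $N^k:V_k\to V_{-k}$ is bijective, and $Q(\cdot,N^k\cdot)$ polarizes $V_k\cap\ker N^{k+1}$.
\end{itemize}

\begin{theo}[Cattani--Kaplan--Schmid, Kashiwara--Kawai, Cattani]\label{CKS}
Let $N_1,\dots,N_p$ commute. Suppose that $(V,N_a,Q)$ is a polarized Hodge--Lefschetz structure of weight $c$ for every $a\in C$. Then these data define a nilpotent orbit \cite[4.66]{CKS1}, and the following hold.
\begin{enumerate}
\item The filtration $W^I=W(N_a)$ is independent of $a\in C_I$, and $W^{I\cup J}=W(N_b,W^I)$ for $b\in C_J$ \cite[3.3]{CK}.
\item For $a^0,\dots,a^k\in C$, the map $N_{a^1}\cdots N_{a^k}:V_k\to V_{-k}$ is bijective. The pairing $Q(\cdot,N_{a^1}\cdots N_{a^k}\cdot)$ polarizes $V_k\cap\ker(N_{a^0}\cdots N_{a^k})$ \cite{Ca}.
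\item The image $N_JV\subset V(-|J|)$ is a nilpotent orbit of weight $c+|J|$ \cite[1.16]{CKS2}, \cite{KK}.
\item The $k$-th cohomology of the complex with terms $\bigoplus_{|J|=k}N_JV$ has weights $\le c+k$ \cite[1.13]{CKS2}, \cite{KK}.
\item For a chain $I_1\subset\dots\subset I_r$, the filtrations $W^{I_j}$ have a common splitting \cite[4.20]{CKS1}.
\end{enumerate}
\end{theo}

\begin{theo}[{Kashiwara \cite[4.4.1, 5.2.5]{Ka}}]\label{Kash}
Let $V$ be a real vector space with a finite filtration $L$, a Hodge filtration $F$ on $V_\C$, and commuting nilpotent operators $N_i$ such that $N_iL_k\subset L_k$ and $N_iF^q\subset F^{q-1}$. Suppose that each $\gr^L_kV$ is a polarizable nilpotent orbit of weight $k$, and that each $W(N_i,L)$ exists.

Then $W^I=W(N_a,L)$ exists for $a\in C_I$ and is independent of $a$. Moreover $W^{I\cup J}=W(N_b,W^I)$ for $b\in C_J$.
\end{theo}

\end{document}
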